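# A short proof of the classification of finite irreducible conformal modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cheng and Kac that lists the finite irreducible modules over the Virasoro, Neveu–Schwarz, current and supercurrent conformal superalgebras and their semidirect sums. All six cases follow together from one commutator identity and one trace computation. The proof also shows exactly which finite-dimensional Lie superalgebras may be used for the currents.

## 0. Introduction

Cheng and Kac [3, Theorem 3.2] classified the finite irreducible modules over six families of conformal superalgebras. Their proof studies the space $U$ of vectors killed by as many modes as possible, and has three parts.

- A key lemma shows that $\mathbb C[\partial]U$ is freely generated by $U$, so that $\dim U<\infty$.
- An analysis of induced modules follows, with two degenerate cases treated separately.
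- A lemma on solvable ideals removes the positive modes. It uses complete reducibility, orbits of a Lie group and the derived series.

Cheng and Lam [4, Theorem 3.1] replaced the third part by an argument with commuting nilpotent operators. Their argument quotes the key lemma, ends with a surjection from an induced module, and needs a grading element, which current algebras lack. A finiteness lemma for pseudoalgebras is [1, Lemma 14.4]. For vector fields on the line the classification goes back to Rudakov [8].

We keep the space $U$ and the induced modules of [3], and the commuting nilpotent operators of [4]. The main simplification is that *a non-zero vector of $U$ is not divisible by $\partial$*. Indeed, $a_\lambda(\partial v)=(\partial+\lambda)a_\lambda v$, so $\partial$ raises the degree in $\lambda$ by exactly one. This fact is familiar from the proof that torsion vectors are invariant [5]. Hence $U$ embeds in $M/\partial M$, and the key lemma of [3] is not needed. The same identity proves that the induced modules are irreducible and disposes of the degenerate cases.

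Nilpotency comes from Jacobson's trace argument [7], which needs neither a grading element nor any structure theory. Apart from linear algebra, the proof uses only the Poincaré–Birkhoff–Witt (PBW) theorem.

One point in the statement needs care. For currents alone, the list in the arXiv version of [3] is complete when the underlying algebra $\mathfrak g$ is a semisimple Lie algebra, but not for every $\mathfrak g$ allowed there. Exceptions are known: see [4, Remark 2.2] and the non-evaluation modules of [2, 6]. There is also an erratum to [3], which we have not consulted, and we claim no priority for the correction. We prove that the list is complete for every $\mathfrak g$ for which this is true, and Theorem 3.1 covers the other $\mathfrak g$ as well.

Section 1 describes the algebras and Section 2 the modules. The whole proof is in Section 3, where the classification appears as Theorem 3.2. Proposition 3.1 then shows that its hypotheses cannot be weakened.

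## 1. Preliminaries on conformal superalgebras and annihilation subalgebras

We work over $\mathbb C$. Modules and submodules are $\mathbb Z_2$-graded, and $X_{\bar0}$, $X_{\bar1}$ denote the even and odd parts of $X$. Let $\mathfrak g$ be any finite-dimensional Lie superalgebra, and let $\mathfrak g^\theta$ be a copy of $\mathfrak g$ with the opposite parity.

Throughout, $R$ is one of the conformal superalgebras in the table. Each is a free $\mathbb C[\partial]$-module on the generators shown. The last two columns are explained below.

| $R$ | generators | $D$ | $\delta$ |
|---|---|---|---|
| $R(\mathfrak V)$ | $L$ | $L_{-1}$ | $1$ |
| $R(\mathfrak N)$ | $L,\ G$ | $G_{-1/2}$ | $1/2$ |
| $R(\tilde{\mathfrak g})$ | $\mathfrak g$ | $\partial$ | $1$ |
| $R(\tilde{\mathfrak g}_{\rm super})$ | $\mathfrak g,\ \mathfrak g^\theta$ | $\partial$ | $1$ |
| $R(\mathfrak V)\ltimes R(\tilde{\mathfrak g})$ | $L,\ \mathfrak g$ | $L_{-1}$ | $1$ |
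| $R(\mathfrak N)\ltimes R(\tilde{\mathfrak g}_{\rm super})$ | $L,\ G,\ \mathfrak g,\ \mathfrak g^\theta$ | $G_{-1/2}$ | $1/2$ |

We regard the first two rows as the case $\mathfrak g=0$ of the last two.

The *annihilation subalgebra* $A$ is the Lie superalgebra spanned by the modes of the generators of $R$:
$$L_{(n)}=L_{n-1},\quad G_{(n)}=G_{n-1/2},\quad a_{(n)}=t^na,\quad a^\theta_{(n)}=t^n\theta a\qquad(n\ge0,\ a\in\mathfrak g).$$
Here $G_r$ and $\theta$ are odd, and
$$[L_m,L_n]=(m-n)L_{m+n},\quad [G_r,L_n]=(r-\tfrac n2)G_{r+n},\quad [G_r,G_s]=2L_{r+s}.$$
The currents are bracketed in $\mathbb C[t,\theta]\otimes\mathfrak g$, on which $L_n$ and $G_r$ act as the derivations
$$L_n=-t^{n+1}\partial_t-\tfrac{n+1}2t^n\theta\partial_\theta,\qquad G_r=t^{r+1/2}(\partial_\theta-\theta\partial_t).$$
These brackets encode the products $a_{(k)}b$ of $R$ through
$$[a_{(m)},b_{(n)}]=\sum_k\binom mk(a_{(k)}b)_{(m+n-k)},\qquad(\partial a)_{(n)}=-na_{(n-1)}.$$
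Put $A^+=\mathbb C\partial\ltimes A$, where $[\partial,a_{(n)}]=-na_{(n-1)}$.

Give $L_n$, $G_r$, $t^na$, $t^n\theta a$ the degrees $n$, $r$, $n$, $n+\frac12$. Then $A=\bigoplus_{j\in\frac12\mathbb Z}A_j$ is graded, each $A_j$ is finite-dimensional, and $A_j=0$ for $j<-1$. With $D$ and $\delta$ as in the table,
$$[\partial,A_{j+1}]=A_j,\qquad[D,A_{j+\delta}]=A_j\qquad\text{for all }j.\tag{1.1}$$
For $\partial$ this is clear, and $L_{-1}$ has the same brackets with $A$ as $\partial$. For $D=G_{-1/2}$ it follows from
$$[D,L_n]=-\tfrac{n+1}2G_{n-1/2},\quad[D,G_r]=2L_{r-1/2},\quad[D,t^na]=-nt^{n-1}\theta a,\quad[D,t^n\theta a]=t^na.$$

Finally, put $z=L_{-1}-\partial$ if $L\in R$, and $z=0$ otherwise. Then $z$ is central in $A^+$, and
$$B=\mathbb Cz+A_{\ge0}$$
is a subalgebra. A complement to $B$ in $A^+$ has basis $D$ if $\delta=1$, and basis $D$, $D^2=L_{-1}$ if $\delta=\frac12$.

## 2. Preliminaries on conformal and induced modules

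An *$R$-module* is a $\mathbb C[\partial]$-module $M$ with operators $a_{(n)}$, $n\ge0$, depending linearly on $a\in R$. One requires that $a_\lambda v=\sum_n\frac{\lambda^n}{n!}a_{(n)}v$ be a polynomial for each $v\in M$, and that
$$(\partial a)_\lambda=[\partial,a_\lambda]=-\lambda a_\lambda,\qquad[a_\lambda,b_\mu]=(a_\lambda b)_{\lambda+\mu}.$$

For generators $a,b$ these commutators are the relations of $A^+$. The rule $(\partial a)_\lambda=-\lambda a_\lambda$ extends the action uniquely to all of $R$. The last identity persists, because replacing $a$ by $\partial a$, or $b$ by $\partial b$, multiplies both sides by $-\lambda$, or by $-\mu$. So, as in [3], an $R$-module is the same thing as an $A^+$-module that is *conformal*, meaning that each vector is killed by $A_j$ for all large $j$.

The module $M$ is *finite* if it is finitely generated over $\mathbb C[\partial]$, and *trivial* if $AM=0$. A vector $v$ is *invariant* if $Av=0$. The invariants form a submodule, so a non-trivial irreducible module has no non-zero invariants.

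For a $B$-module $W$, the PBW theorem gives
$$I(W):=\operatorname{Ind}_B^{A^+}W=\bigoplus_{k\ge0}D^kW.\tag{2.1}$$
Call $W$ *admissible* if it is finite-dimensional and irreducible, $A_jW=0$ for all large $j$, and $A_{\ge0}W\ne0$.

*Example 2.1.* Let $V$ be a finite-dimensional irreducible $\mathfrak g$-module. Make it a $B$-module by letting $A_{>0}$ act as zero and, if $L\in R$, letting $z$ and $L_0$ act as scalars $\alpha$ and $\Delta$. We write $M(V,\alpha,\Delta)$ for $I(V)$ if $L\in R$, and $M(V)$ otherwise. The generators present in $R$ act on $u\in V$ by
$$L_\lambda u=(\partial+\alpha+\Delta\lambda)u,\qquad a_\lambda u=au,\qquad a^\theta_\lambda u=0.$$
If $G\notin R$, the underlying space is $\mathbb C[\partial]\otimes V$. If $G\in R$, it is $\mathbb C[\partial]\otimes(V\oplus V^\theta)$, where $u^\theta=Du$, and
$$G_\lambda u=u^\theta,\quad G_\lambda u^\theta=(\partial+\alpha+2\Delta\lambda)u,\quad L_\lambda u^\theta=\big(\partial+\alpha+(\Delta+\tfrac12)\lambda\big)u^\theta.$$

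These are the modules of [3]. There $V$ is labelled by its highest weight $\Lambda$, and $\Lambda=0$ stands for the trivial module. For $\mathfrak g=0$ the space $V$ is a line of either parity, and we get $M_{\mathfrak V}(\alpha,\Delta)$ and $M_{\mathfrak N}(\alpha,\Delta)$.

*Remark 2.1.* Every finite-dimensional irreducible $B$-module killed by $A_{>0}$ arises as in Example 2.1. Indeed, $z$ and $L_0$ are even and central in $B/A_{>0}$, so they act as scalars. Such a module is admissible exactly when $V$ is non-trivial, or $L\in R$ and $\Delta\ne0$.

## 3. The level of a vector and classification of finite irreducible modules

Define the *level* of a vector $v$ in an $A^+$-module by
$$\ell(v)=\sup\{\,j\mid A_jv\ne0\,\}.$$
Thus $\ell(v)=-\infty$ if $v$ is invariant, and $\ell(v)\ge-1$ otherwise. Since $[B,A_{>j}]\subset A_{>j}$, the vectors of level at most $j$ form a $B$-submodule.

**Lemma 3.1.** *Let $(X,\varepsilon)$ be $(\partial,1)$ or $(D,\delta)$, and let $\ell(v)<\infty$. Then*
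$$A_{j+\varepsilon}Xv=A_jv\qquad\text{for all }j\ge\ell(v).$$
*In particular $\ell(Xv)=\ell(v)+\varepsilon$.*

*Proof.* Since $A_{j+\varepsilon}v=0$, we have $A_{j+\varepsilon}Xv=[A_{j+\varepsilon},X]v=A_jv$ by (1.1). ∎

**Lemma 3.2.** *Let $M$ be a finite non-trivial irreducible $R$-module. Let $d$ be the least level of a non-zero vector, and put $U=\{v\in M\mid\ell(v)\le d\}$.*

*(a) The $B$-module $U$ is finite-dimensional.*

*(b) We have $d\le0$, provided that*
$$(A_j)_{\bar0}=[(A_0)_{\bar0},(A_j)_{\bar0}]\qquad\text{for all }j>0.\tag{3.1}$$

*Proof.* The least level exists because $M$ has no non-zero invariants.

(a) If $\partial v\in U$, then $\ell(v)\le d-1$ by Lemma 3.1, so $v=0$. Hence $U$ embeds in the finite-dimensional space $M/\partial M$.

(b) Suppose that $d>0$, and consider the operators by which $A_0$ and $A_d$ act on $U$. Since $A_{2d}U=0$, the elements of $A_d$ supercommute. In particular the odd ones have square zero. If $h\in A_0$ and $x\in A_d$ are even, then $y=[h,x]\in A_d$ commutes with $x$. Therefore
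$$\operatorname{tr}y^k=\operatorname{tr}\,[hy^{k-1},x]=0\qquad(k\ge1),$$
and $y$ is nilpotent.

By (3.1), $A_d$ is thus spanned by finitely many nilpotent operators that commute up to sign. The image of a longest non-zero product of them (possibly the empty product) is killed by $A_d$. This gives a non-zero vector of level less than $d$, a contradiction. ∎

**Theorem 3.1.** *For every $\mathfrak g$, the finite non-trivial irreducible $R$-modules are exactly the modules $I(W)$ with $W$ admissible. The $B$-module $W$ is recovered from $I(W)$ as the space $U$ of Lemma 3.2.*

*Proof.* Let $W$ be admissible, and let $e\ge0$ be maximal with $A_eW\ne0$. The vectors of $W$ of level less than $e$ form a proper $B$-submodule. So every non-zero vector of $W$ has level $e$.

Write a non-zero $v\in I(W)$ as $\sum_{k=0}^mD^kw_k$, with $w_k\in W$ and $w_m\ne0$. Lemma 3.1 gives
$$\ell(v)=e+m\delta,\qquad A_{e+m\delta}\,v=A_{e+m\delta}D^mw_m=A_ew_m\ne0.$$
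The first formula shows that $I(W)$ is conformal and non-trivial, and that $W$ is its space of vectors of least level. The second shows that every non-zero submodule meets $W$ non-trivially, hence contains $W$ and equals $I(W)$. The central element $z$ acts on $W$, and so on $I(W)$, as a scalar $\alpha$. Then $\partial+\alpha$ acts as $D$ or as $D^2$, so $I(W)$ is finite by (2.1).

Conversely, let $M$, $d$ and $U$ be as in Lemma 3.2. It suffices to find an admissible $B$-submodule $W\subset M$. The resulting map $I(W)\to M$ is then a non-zero map between irreducible modules, hence an isomorphism.

If $d\ge0$, any irreducible $B$-submodule of $U$ is admissible.

If $d<0$, then $A$ has a non-zero component of negative degree, so $L\in R$ and $d\le-\delta$. By Lemma 3.1, the space $DU$ is non-zero and is killed by $A_{>0}$. We also have
$$A_0U=0,\qquad[z,D]=0,\qquad[\mathfrak g,D]=0,\qquad[L_0,D]=\delta D.$$
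So $DU$ is a finite-dimensional $B$-submodule on which $L_0$ acts as $\delta\ne0$, and any irreducible submodule of it is admissible. ∎

We now obtain the classification.

**Theorem 3.2** (Cheng–Kac). *Let $\mathfrak g$ be a finite-dimensional Lie superalgebra, and let $V$ range over its finite-dimensional irreducible modules. The finite non-trivial irreducible $R$-modules are exactly the following, where $\alpha,\Delta\in\mathbb C$.*

1. *For $R(\mathfrak V)$ and $R(\mathfrak N)$: the modules $M_{\mathfrak V}(\alpha,\Delta)$ and $M_{\mathfrak N}(\alpha,\Delta)$ with $\Delta\ne0$.*
2. *For $R(\tilde{\mathfrak g})$ with $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]=\mathfrak g_{\bar0}$, and for $R(\tilde{\mathfrak g}_{\rm super})$ with $[\mathfrak g_{\bar0},\mathfrak g]=\mathfrak g$: the modules $M(V)$ with $V$ non-trivial.*
3. *For $R(\mathfrak V)\ltimes R(\tilde{\mathfrak g})$ and $R(\mathfrak N)\ltimes R(\tilde{\mathfrak g}_{\rm super})$, with $\mathfrak g$ arbitrary: the modules $M(V,\alpha,\Delta)$ with $V$ non-trivial or $\Delta\ne0$.*

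*Proof.* Condition (3.1) holds in cases 1 and 3, because $[L_0,x]=-jx$ for $x\in A_j$. It holds in case 2 by hypothesis, because $(A_0)_{\bar0}=\mathfrak g_{\bar0}$ and each non-zero $(A_j)_{\bar0}$ is $t^n\mathfrak g_{\bar0}$ or, for supercurrents, $t^n\theta\mathfrak g_{\bar1}$. By Lemma 3.2(b), the module $W=U$ of Theorem 3.1 is killed by $A_{>0}$. Now apply Remark 2.1. ∎

*Remark 3.1.* Both conditions in case 2 hold for every semisimple Lie algebra. The statement in [3] also allows quotients of the modules in case 2. These add nothing, since the modules are irreducible.

The last result is not needed for the classification. It shows that case 2 includes every $\mathfrak g$ for which its conclusion is true.

**Proposition 3.1.** *Let $R$ be $R(\tilde{\mathfrak g})$ or $R(\tilde{\mathfrak g}_{\rm super})$, and suppose that the corresponding condition in case 2 fails. Then $R$ has a finite non-trivial irreducible module that is not of the form $M(V)$.*

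*Proof.* If $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]\ne\mathfrak g_{\bar0}$, put $j=1$. Otherwise $R=R(\tilde{\mathfrak g}_{\rm super})$ and $[\mathfrak g_{\bar0},\mathfrak g_{\bar1}]\ne\mathfrak g_{\bar1}$, and we put $j=\frac12$.

Let $\mathfrak s=A/A_{>j}$. The component of degree $j$ of $[\mathfrak s_{\bar0},\mathfrak s_{\bar0}]$ is $t[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ in the first case, since $\theta^2=0$. It is $\theta[\mathfrak g_{\bar0},\mathfrak g_{\bar1}]$ in the second. In both cases it is a proper subspace of $(A_j)_{\bar0}$. So $\mathfrak s_{\bar0}$ has a one-dimensional module on which $(A_j)_{\bar0}$ acts non-trivially.

The induced $\mathfrak s$-module is finite-dimensional by the PBW theorem. Let $W$ be an irreducible quotient of it. The generator has non-zero image in $W$, so $A_jW\ne0$, and $W$ is an admissible module over $B=A$. By Theorem 3.1, $I(W)$ is finite, non-trivial and irreducible, and its least level is $j>0$. The least level of $M(V)$, for non-trivial $V$, is $0$. ∎

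This applies, for example, to $\mathfrak g=\mathfrak{sl}(2|1)$ and to the one-dimensional Lie algebra $\mathbb Ca$. In the latter case the missing modules are $\mathbb C[\partial]u$ with $a_\lambda u=p(\lambda)u$, where $p$ is a non-constant polynomial.

## References

1. Bakalov, B.; D'Andrea, A.; Kac, V. G.: Theory of finite pseudoalgebras, Adv. Math. 162, 1–140 (2001).
2. Calixto, L.; Macedo, T.: Finite-dimensional representations of map superalgebras, arXiv:2105.06994.
3. Cheng, S.-J.; Kac, V. G.: Conformal modules, Asian J. Math. 1, 181–193 (1997); Erratum, Asian J. Math. 2, 153–156 (1998). Statements are cited from arXiv:q-alg/9706030.
4. Cheng, S.-J.; Lam, N.: Finite conformal modules over the $N=2,3,4$ superconformal algebras, J. Math. Phys. 42, 906–933 (2001). Statements are cited from arXiv:math/0005274.
5. D'Andrea, A.; Kac, V. G.: Structure theory of finite conformal algebras, Selecta Math. (N.S.) 4, 377–418 (1998).
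6. Eswara Rao, S.: Finite dimensional modules for multiloop superalgebra of type $A(m,n)$ and $C(m)$, arXiv:1109.3297.
7. Jacobson, N.: Rational methods in the theory of Lie algebras, Ann. of Math. 36, 875–881 (1935).
8. Rudakov, A. N.: Irreducible representations of infinite-dimensional Lie algebras of Cartan type, Math. USSR-Izv. 8, 836–866 (1974).
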